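\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}

\begin{document}
\title{The cover pebbling theorem, one pebble at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A pebbling move takes two pebbles off a node of a graph and puts one
on a neighbour. The cover pebbling theorem says that, if every node is
to end up with a prescribed positive number of pebbles, then the worst
way to start is with a single stack. We give a short proof of the full
theorem, for directed as well as undirected graphs. The surplus pebbles
are set aside and fed back one by one, with carries as in a binary
counter, and each of them raises a weight by one. The same argument
yields a sharper sufficient condition for reaching the goal.
\end{abstract}
\maketitle

\subsection*{Introduction}\noindent
Anyone who has counted in binary has played a pebbling game: two units
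in one position are traded for one unit in the next. In graph pebbling,
which goes back to Chung \cite{chung}, the positions are the nodes of a
graph, and a move trades two pebbles on a node for one pebble at the
other end of an edge leaving it.

Crull et al.~\cite{crull} asked how many pebbles are needed to be sure
that all nodes can be covered at once, wherever the pebbles start. They
showed that on a tree the worst start is a single stack. The same was
proved for all connected graphs by Sj\"ostrand \cite{sjostrand} and,
independently, by Vuong and Wyckoff \cite{vuong}. This cover pebbling
theorem still serves as a model for other pebbling problems, as in the
recent work of Csern\'ak and Soukup \cite{csernak}.

Sj\"ostrand's proof is the shorter of the two. It gives each pebble a
value that records its ancestry, and maintains an inequality for every
individual pebble. To do so it pebbles between a closest pair of nodes
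with too many and too few pebbles, determines the contents of the nodes
in between, and sums a geometric series. Vuong and Wyckoff first treat
a single source of pebbles by induction. They then divide the graph
into regions around the sources and run a second induction on the
number of sources.

Our proof borrows from both. The weight we use is the ``standard
value'' of \cite{vuong}, chains of moves along shortest paths occur in
both papers, and it was Sj\"ostrand's idea to stack the pebbles on the
source that lasts longest. The new step is to take the surplus off the
graph and return it one pebble at a time. Then a chain of moves need
not reach its destination, so we may aim at any node that lacks a
pebble, whatever lies on the way. No ancestry, closest pair, series,
regions or single-source lemma is needed. All that remains is to add
one to a counter.

\subsection*{Goals, weights and costs}\noindent
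The graph is finite and connected, and may be directed.\footnote{For a
directed graph we take this to mean strongly connected. Nothing is lost
in Theorem~\ref{thm:main}: a node that cannot reach all the others has
infinite cost, so if it is fat it can serve as $f$, and if there is no
such fat node the proof applies as it stands.}
We fix a {\em goal} $w$, which asks for $w(u)\geq1$ pebbles on each
node $u$. As in \cite{sjostrand}, a node $u$ is called {\em fat} if it
holds more than $w(u)$ pebbles and {\em thin} if it holds fewer. A
{\em cover pebbling} is a sequence of moves after which no node is
thin. The {\em $w$-cover pebbling number} is the least $n$ for which
every distribution of $n$ pebbles admits a cover pebbling.

For a nonempty set $S$ of nodes, let $d(S,u)$ be the length of a
shortest path from $S$ to $u$. Let a pebble on $u$ weigh $2^{d(S,u)}$,
and call the total the {\em $S$-weight} of the distribution. The
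distance from $S$ grows by at most one along any edge, and by exactly
one at each step of a shortest path from $S$. So no move increases the
$S$-weight, and {\em a move along a shortest path from $S$ preserves
it}.

The {\em cost} of a node $v$ is the $\{v\}$-weight of the goal,
$$c(v)=\sum_u w(u)\,2^{d(v,u)}.$$
A stack of $n$ pebbles on $v$ admits a cover pebbling if and only if
$n\geq c(v)$. Indeed, its $\{v\}$-weight is $n$ and cannot increase,
and conversely $2^{d(v,u)}$ pebbles on $v$ can be turned into one
on $u$.

\subsection*{The cover pebbling theorem}\noindent
Stacks are thus completely understood, and the theorem says that no
other distribution is worse.

\begin{theorem}\label{thm:main}
Let $w$ be a positive goal on a connected graph, directed or
undirected. If a distribution of $n$ pebbles admits no cover pebbling,
then $n<c(f)$ for some fat node $f$ (and for every node $f$, if none is
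fat). Hence there is still no cover pebbling when all $n$ pebbles are
stacked on $f$, and the $w$-cover pebbling number is $\max_v c(v)$.
\end{theorem}

\begin{proof}
If no node is fat, then $n<\sum_u w(u)\leq c(f)$ for every $f$.
Otherwise, lift the surplus pebbles off each fat node and keep them as
its {\em reserve}, so that no node is fat any more. Repeat the
following round until the reserves are empty. Here $S$ is the set of
nodes whose reserve is nonempty when the round begins.

\begin{quote}\em
Choose any thin node $t$ and a shortest path from $S$ to $t$. Give the
first node of the path one pebble from its reserve. While some node is
fat, make a move from it to the next node of the path.
\end{quote}

There is always a thin node, because our moves could also be made from
the original distribution, with the reserves lying on their nodes. A
node that becomes fat has one pebble too many, hence at least two, and
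after its move only the next node can be fat. One pebble cannot make
$t$ fat, so the round stops at $t$ or earlier and leaves no fat node.

Each round raises the $S$-weight on the graph by one, since the reserve
pebble weighs one and the moves preserve weight. Between rounds $S$ can
only shrink, which makes no pebble lighter. The pebbles that were never
lifted weighed at least one each at the start, so the weight at the end
of the last round is at least $n$. That round began with a single
reserve pebble, so its set $S$ is $\{f\}$ for an originally fat
node~$f$. It ends with a thin node and no fat one, so the weight is
less than that of the goal. Thus $n<c(f)$.
\end{proof}

As an illustration, take the star with centre $m$ and leaves $a,b,z$,
let $w=1$ everywhere, and put three pebbles on $a$ and four on $b$.
There is no cover pebbling, since the $\{a,b\}$-weight is $7$ and that
of the goal is $8$. The reserves hold two and three pebbles, and the
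five rounds may go as follows.

\begin{center}
\begin{tabular}{|c|c|l|c|c|}
\hline
{\bf round} & $S$ & {\bf path} & {\bf result on} $a,b,m,z$ &
$S${\bf-weight}\\
\hline\hline
1 & $\{a,b\}$ & $a\,m\,z$ & $0,1,1,0$ & $2\to3$\\ \hline
2 & $\{a,b\}$ & $a\,m\,z$ & $1,1,1,0$ & $3\to4$\\ \hline
3 & $\{b\}$   & $b\,m\,z$ & $1,0,0,1$ & $7\to8$\\ \hline
4 & $\{b\}$   & $b\,m$    & $1,1,0,1$ & $8\to9$\\ \hline
5 & $\{b\}$   & $b\,m$    & $1,0,1,1$ & $9\to10$\\ \hline
\end{tabular}
\end{center}

\noindent
The conclusion is $n=7\leq10<11=c(b)$.

\subsection*{A sharper criterion}\noindent
Deciding whether a given distribution admits a cover pebbling is
NP-complete \cite{godbole}, so simple sufficient conditions are of
interest. Theorem~\ref{thm:main} counts all pebbles alike. By a change
of weights, we may instead credit a pebble on $v$ with the fraction
$1/c(v)$ of the whole task. A similar normalization of costs is used in
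the fair division of chores, for instance by Li, Li and Wu \cite{li}.

\begin{theorem}\label{thm:shares}
Let $w$ be a positive goal on a connected graph. A distribution with
$D(v)$ pebbles on each node $v$ admits a cover pebbling whenever
$$\sum_v\frac{D(v)}{c(v)}\geq1.$$
\end{theorem}

\begin{proof}
Suppose it admits none. Put all the pebbles in the reserves of their
nodes and play rounds as before, but let a pebble on $u$ weigh
$$\varphi(u)=\min_{s\in S}\frac{2^{d(s,u)}}{c(s)}.$$
Given the thin node $t$, use a shortest path $s=p_0,p_1,\ldots,p_k=t$
from a node $s\in S$ that attains the minimum for $t$. Since $\varphi$
at most doubles along an edge,
$$\frac{2^k}{c(s)}=\varphi(t)\leq2^{k-i}\varphi(p_i)
\leq2^{k-i}\,\frac{2^i}{c(s)},$$
and so $\varphi(p_i)=2^i/c(s)$ for every $i$. Hence the reserve pebble
adds $1/c(s)$ to the weight and the moves preserve it. Shrinking $S$
again makes no pebble lighter, so the final weight is at least
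$\sum_v D(v)/c(v)\geq1$. But the last round has $S=\{f\}$ for some
$f$, and ends with a thin node and no fat one. The final weight is
therefore less than $c(f)/c(f)=1$, a contradiction.
\end{proof}

The stacks show that no denominator can be replaced by a smaller
positive integer. On the path with three nodes and $w=1$, the costs are
$7,5,7$. The distribution $3,3,0$ has fewer pebbles than the cost of
one of its fat nodes, so Theorem~\ref{thm:main} says nothing about it,
while Theorem~\ref{thm:shares} applies because $\frac37+\frac35>1$.

\end{document}
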